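\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Roots of descent polynomials and the binomial lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every root $z$ of a descent polynomial of degree $m$ satisfies $|\binom{z}{m}|\le 1$, and we find all cases of equality. After scaling by $1/m$, the roots fill this region in the limit. We also prove the conjecture of Billey, Fahrbach, and Talmage on the roots of peak polynomials.
\end{abstract}

\maketitle

\section{Introduction}

In 1915, MacMahon \cite{Mac} showed that the number of permutations of $[n]:=\{1,\dots,n\}$ with a prescribed descent set is a polynomial in $n$. A century later, Diaz-Lopez, Harris, Insko, Omar, and Sagan \cite{DHIOS} asked where the complex roots of these polynomials lie. In this note, we give a sharp answer.

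A permutation $\pi_1\cdots\pi_n$ has a \emph{descent} at $i$ if $\pi_i>\pi_{i+1}$. Let $I$ be a finite set of positive integers, and let $m=\max(I\cup\{0\})$. The \emph{descent polynomial} $d_I(z)$ is the polynomial whose value at each integer $n>m$ counts the permutations of $[n]$ with descent set $I$. It has degree $m$. Diaz-Lopez et al.\ conjectured that its roots satisfy $|z|\le m$ and $\Re(z)\ge-1$. Bencs \cite{Ben} proved this by showing that $|z|\le m$ and $|z-m|\le m+1$. Independently, Jiradilok and McConville used Naruse's hook-length formula to obtain the following bounds, which are the strongest general ones we know of.

\begin{theorem}[\cite{JM}, Section 4]\label{thm:JM}
If $d_I(z_0)=0$, then $|z_0|\le m$ and $|z_0-m+1|\le m$.
\end{theorem}

They remarked that the conjectured region appears to be far too large. The polynomial $d_{\{m\}}(z)=\binom zm-1$ shows how small a region one may hope for, since all of its roots lie on the lemniscate $|\binom zm|=1$. Our main result says that no other descent set does worse.

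\begin{theorem}\label{thm:main}
Let $I$ be nonempty. If $d_I(z_0)=0$, then
\[
\left|\binom{z_0}{m}\right|\le 1 .
\]
Equality holds if and only if $I=\{m\}$, or $z_0=m$, or $I=[m-2]\cup\{m\}$ and $z_0=-1$. Moreover, if $m_0$ is the least integer with $\{m_0,m_0+1,\dots,m\}\subseteq I$, then every root $z_0\notin I$ satisfies $|\binom{z_0}{m_0}|\le1$.
\end{theorem}

\begin{corollary}\label{cor:disk}
If $d_I(z_0)=0$, then $\left|z_0-\frac{m-1}{2}\right|\le\frac{m+1}{2}$.
\end{corollary}

This disk has diameter $[-1,m]$, so it lies inside both disks of Theorem~\ref{thm:JM}. For $m\ge2$ no smaller disk works, because $-1$ and $m$ are both roots when $I=[m-2]\cup\{m\}$. As we recall it, this disk was proposed by Bencs in the closing remarks of \cite{Ben}.

The lemniscate is considerably flatter than the disk. Our next result shows that, to leading order, no part of its interior can be removed. Let $Z_m$ be the set of all roots of all $d_I$ with $\max I=m$.

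\begin{theorem}\label{thm:limit}
As $m\to\infty$, the sets $\frac1m Z_m$ converge in the Hausdorff metric to
\[
\Lambda=\left\{\zeta\in\mathbb C:\ \int_0^1\log|\zeta-t|\,dt\le-1\right\}.
\]
In particular, $\max_{z\in Z_m}|\Im(z)|=(\eta+o(1))m$, where $\eta\approx0.263$ is the positive solution of $\log(\frac14+\eta^2)+4\eta\arctan\frac1{2\eta}=0$.
\end{theorem}

For comparison, Theorem~\ref{thm:JM} allows imaginary parts as large as $(\frac{\sqrt3}2+o(1))m$.

Let us describe the proof of Theorem~\ref{thm:main}. We start from the Newton expansion of Jiradilok and McConville, and from the coefficient bounds that they deduced from their Slice and Push Inequality. We give a short proof of both that avoids tableaux. As in their Polynomial Perturbation Lemma, convexity then reduces the problem to extremal coefficients. The new ingredient is an estimate for these extremal expressions, which we call the Lemniscate Inequality. Its proof is an induction on runs of consecutive ascents, and it uses the fact that the coefficient bounds start afresh with each run.

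We also treat peak polynomials. A permutation has a \emph{peak} at $i$ if $\pi_{i-1}<\pi_i>\pi_{i+1}$. A finite set $S\subseteq\{2,3,\dots\}$ is \emph{admissible} if it has no two consecutive elements. Billey, Burdzy, and Sagan \cite{BBS} showed that for $n>\max S$, the number of permutations of $[n]$ with peak set $S$ is $2^{n-|S|-1}p_S(n)$ for a polynomial $p_S$. The conjecture of Diaz-Lopez et al.\ was modeled on a conjecture of Billey, Fahrbach, and Talmage \cite[Conjecture 1.6]{BFT} about the roots of $p_S$. That conjecture was left open in \cite{JM}, and we prove it here.

\begin{theorem}\label{thm:peak}
Let $S$ be nonempty and admissible, with $m=\max S$. If $p_S(z_0)=0$, then $|z_0|\le m$ and $\Re(z_0)\ge-3$. The second inequality is strict unless $S=\{2,4\}$ and $z_0=-3$.
\end{theorem}

Both bounds are attained, as $p_{\{2,4\}}(z)=(z+3)(z-2)(z-4)/6$. We do not determine the limiting region for the roots of peak polynomials.

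The paper is organized as follows. Section~\ref{sec:newton} gives the Newton expansion, and Section~\ref{sec:ineq} proves the Lemniscate Inequality. Theorems~\ref{thm:main} and~\ref{thm:limit} are proved in Section~\ref{sec:main}. Section~\ref{sec:peak}, which can be read on its own, contains the proof of Theorem~\ref{thm:peak}. Two elementary lemmas on products of distances are deferred to Appendix~\ref{app}.

\section{A Newton expansion}\label{sec:newton}

\subsection{Runs}

Let $A=\{a_1<\dots<a_r\}$ be a set of positive integers. Let $c_j$ be the largest integer below $a_j$ that is not in $A$, and put $\gamma_j=a_j-c_j$. Thus $a_j$ is the $\gamma_j$-th element of its run of consecutive integers, and $0\le c_1\le\dots\le c_r$. Define
\[
B_j(w)=\frac1{(w+a_1)\cdots(w+a_j)},\qquad R_A(w)=\sum_{j=1}^r\gamma_1\cdots\gamma_{j-1}B_j(w),
\]
with $B_0=1$. The numbers $\gamma_j$ do not change when $A$ is translated, so
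\begin{equation}\label{eq:shift}
R_A(w)=R_{A-c}(w+c)\qquad\text{for integers }0\le c<a_1.
\end{equation}

\subsection{The coefficients}

For a descent set $I$, let
\[
A(I)=\{m-b:\ 0\le b\le m,\ b\notin I\},\qquad H_I(w)=\frac{d_I(w+m)}{w(w+1)\cdots(w+m)}.
\]
If $I\ne\emptyset$, then $m\in A(I)\subseteq[m]$. Writing $I^-=I\setminus\{m\}$, we then have the recursion \cite[Proposition 2.1]{DHIOS}
\begin{equation}\label{eq:rec}
d_I(z)=\binom zm d_{I^-}(m)-d_{I^-}(z).
\end{equation}

The numbers $N_j$ below are proportional to the coefficients $C_{j-1}$ of \cite{JM}, and the weak inequalities between them are due to \cite[Section 3]{JM}.

\begin{proposition}\label{prop:coeff}
Let $I\neq\emptyset$ and $A=A(I)$. There are $N_1,\dots,N_r>0$ such that $H_I=\sum_{j=1}^rN_jB_j$. With $N_{r+1}=0$, we have
\[
\Delta_j:=\gamma_jN_j-N_{j+1}\ge0\qquad(1\le j\le r).
\]
If $m-1\in I$, then every $\Delta_j$ is positive.
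\end{proposition}

\begin{proof}
We use induction on $|I|$. Let $G(w)=d_{I^-}(w+m)/((w+1)\cdots(w+m))$. By \eqref{eq:rec}, we have $wH_I(w)=G(0)-G(w)$.

If $I^-=\emptyset$, then $A=[m]$ and $G=B_m$. Otherwise, let $k=m-\max I^-$. Then
\[
A=[k-1]\cup(A(I^-)+k),\qquad k\notin A,\qquad G(w)=\frac{H_{I^-}(w+k)}{(w+1)\cdots(w+k-1)}.
\]
In both cases $G=\sum_jO_jB_j$ with all $O_j\ge0$ and $O_r>0$. In the second case, $O_k,\dots,O_r$ are the coefficients of $H_{I^-}$, and $\gamma_k,\dots,\gamma_r$ are the numbers $\gamma$ attached to $A(I^-)$. Hence $\gamma_jO_j\ge O_{j+1}$ whenever $c_j>0$ and $j<r$.

Define $N_r,\dots,N_1>0$ by
\begin{equation}\label{eq:N}
a_jN_j=O_j+N_{j+1}.
\end{equation}
Since $wB_j=B_{j-1}-a_jB_j$, we get $w\sum_jN_jB_j=N_1-G(w)$. Setting $w=0$ shows that $N_1=G(0)$, so $H_I=\sum_jN_jB_j$.

Clearly $\Delta_r>0$. For $j<r$, equation \eqref{eq:N} gives
\[
a_j\Delta_j=\gamma_jO_j-c_jN_{j+1},\qquad O_{j+1}=c_{j+1}N_{j+1}+\Delta_{j+1}.
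\]
If $c_j=0$, the first identity shows that $\Delta_j\ge0$. If $c_j>0$, we combine the two:
\[
a_j\Delta_j=(\gamma_jO_j-O_{j+1})+(c_{j+1}-c_j)N_{j+1}+\Delta_{j+1}.
\]
By downward induction, $\Delta_j>0$ for all such $j$. Finally, if $m-1\in I$, then $1\notin A$, so every $c_j$ is positive.
\end{proof}

Put $\lambda_e=\Delta_e/(\gamma_1\cdots\gamma_e)$. Then $\lambda_j+\dots+\lambda_r=N_j/(\gamma_1\cdots\gamma_{j-1})$, which proves the following.

\begin{corollary}\label{cor:cone}
Let $I\ne\emptyset$, and let $A_e=\{a_1,\dots,a_e\}$ be the initial segments of $A(I)$. Then $H_I=\sum_{e=1}^r\lambda_eR_{A_e}$, where all $\lambda_e\ge0$ and $\lambda_r>0$. If $m-1\in I$, then $\lambda_1>0$.
\end{corollary}

\begin{example}
For $I^-=\{3\}$, the coefficients are $(\frac16,\frac16,\frac13)$. For $I=\{3,5\}$, we have $A=\{1,3,4,5\}$, $\gamma=(1,1,2,3)$, and $O=(0,\frac16,\frac16,\frac13)$. Equation \eqref{eq:N} gives $N=\frac1{360}(27,27,21,24)$, in agreement with the count by excited diagrams in \cite[Section 2]{JM}.
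\end{example}

\section{The Lemniscate Inequality}\label{sec:ineq}

Define $\Phi_A(w)=1-wR_A(w)$. For a fixed $w\in\mathbb C$, we write
\[
f(a)=|w+a|,\qquad Q_k=\prod_{a=1}^k\frac{f(a)}a=\left|\binom{w+k}{k}\right|.
\]
Since $|f(a+1)-f(a)|\le1$, the sequence $f(a)-a$ is weakly decreasing.

\begin{lemma}[Lemniscate Inequality]\label{lem:key}
Suppose that $1\in A\subseteq[m]$ and $Q_m\ge1$. Then
\[
|\Phi_A(w)|\le1 .
\]
If equality holds, then $Q_m=1$, and one of the following occurs: $w=0$; or $A=[m]$; or $w=-m-1$ and $A=\{1,m\}$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $w=0$ is clear, so assume that $w\ne0$. Note that $f(a)>0$ for $a\in[m]$. Put
\[
\Phi_j=1-w\sum_{e=j}^r\frac{\gamma_j\cdots\gamma_{e-1}}{(w+a_j)\cdots(w+a_e)}.
\]
Then $\Phi_1=\Phi_A(w)$, $\Phi_{r+1}=1$, and
\begin{equation}\label{eq:Phi}
\Phi_j=\frac{c_j+\gamma_j\Phi_{j+1}}{w+a_j}.
\end{equation}
In particular, $|\Phi_j|\le\frac{a_j}{f(a_j)}\max(1,|\Phi_{j+1}|)$. Suppose that $k\le m$, that $f(a)\le a$ for all $a>k$, and that $a_j>k$ or $j=r+1$. Iterating the last bound gives
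\begin{equation}\label{eq:tail}
|\Phi_j|\le\prod_{a=k+1}^m\frac a{f(a)}=\frac{Q_k}{Q_m}\le Q_k .
\end{equation}

Let $[\ell]$ be the first run of $A$, and let $\Psi=\Phi_{\ell+1}$. As $c_1=\dots=c_\ell=0$, equation \eqref{eq:Phi} gives
\[
|\Phi_A(w)|=|\Psi|/Q_\ell .
\]
If $\ell=m$, then $\Psi=1$ and we are done. This includes the case $m=1$. Assume that $\ell<m$.

\medskip
\noindent\emph{Step I. Reduction to the later runs.}
If $f(\ell+1)<\ell+1$, then \eqref{eq:tail} with $k=\ell+1$ gives $|\Phi_A(w)|\le Q_{\ell+1}/Q_\ell<1$. So assume that $f(a)\ge a$ for all $a\le\ell+1$. Put $u=f(1)$. Then $Q_\ell\ge u$. Also $u>1$, because
\[
2(u^2-1)=(f(2)^2-4)+|w|^2>0.
\]
If $A=[\ell]$, then $\Psi=1$ and we are done. Otherwise, let $T=A\setminus[\ell]$ and $c=\min T-1$. Then $2\le\ell+1\le c\le m-1$ and $\Psi=1-wR_T(w)$. It remains to compare $|\Psi|$ with $u$.

\medskip
\noindent\emph{Step II. The case $uf(c)\ge c+|w|$.}
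Let $\Phi^*=\Phi_{T-c}(w+c)$. By \eqref{eq:shift}, we have $\Phi^*=1-(w+c)R_T(w)$, so
\[
\Psi=\frac{c+w\Phi^*}{w+c}.
\]
Lemma~\ref{lem:window} gives $f(c+1)\cdots f(m)\ge(m-c)!$, with strict inequality unless $w=-m-1$. Since $1\in T-c\subseteq[m-c]$, the inductive hypothesis gives $|\Phi^*|\le1$, again with strict inequality unless $w=-m-1$. Hence $|\Psi|\le u$ and $|\Phi_A(w)|\le1$.

If equality holds, then $w=-m-1$, so that $Q_m=1$ and $u=m$. In this case,
\[
uf(c)-c-|w|=(m+1)(m-1-c),\qquad Q_\ell=\binom m\ell .
\]
So equality forces $c=m-1$ and $\binom m\ell=m$. As $\ell\le m-2$, this means that $A=\{1,m\}$.

In the remaining two steps we assume that
\begin{equation}\label{eq:near}
uf(c)<c+|w|,
\end{equation}
and we show that $|\Psi|<u$.

\medskip
\noindent\emph{Step III. The case $f(c+2)>c+2$.}
Let $s=-\Re(w)$. We have $f(4)>4$, that is, $|w|^2>8s$. We also have $f(c)>c$, so \eqref{eq:near} gives $|w|>c(u-1)\ge2(u-1)$. Therefore
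\[
u^2-1=|w|^2-2s>\tfrac34|w|^2>3(u-1)^2,
\]
which implies $u<2$. It follows that $6s<|w|^2-2s=u^2-1<3(u-1)$. Thus $s<(u-1)/2<c(u-1)/u$, and for every $a$,
\[
uf(a)\ge u(a-s)>ua-c(u-1)=a+(a-c)(u-1).
\]
For $a_j\in T$, we have $\gamma_j\le a_j-c$. So if $|\Phi_{j+1}|\le u$, then \eqref{eq:Phi} gives
\[
|\Phi_j|\le\frac{a_j+\gamma_j(u-1)}{f(a_j)}<u .
\]
Starting from $\Phi_{r+1}=1$, we conclude that $|\Psi|<u$.

\medskip
\noindent\emph{Step IV. The case $f(c+2)\le c+2$.}
Put $a=c+1=\min T$ and $P=uf(a)$. By \eqref{eq:Phi}, and by \eqref{eq:tail} with $k=a$, we have $|\Psi|\le(c+Q_a)/f(a)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
c+Q_a<P.
\end{equation}
From \eqref{eq:near} and the triangle inequality,
\[
u(u-c+1)\le uf(c)<c+1+u.
\]
The outer inequality says that $(u+1)(u-c-1)<0$. Hence
\begin{equation}\label{eq:usmall}
u<c+1,\qquad uf(c)<c+1+u<2(c+1).
\end{equation}

Write $P=(1+\varepsilon)(a+\varepsilon)$ with $\varepsilon>-1$. Lemmas~\ref{lem:window} and~\ref{lem:pair} give $1\le Q_a\le\binom{a+\varepsilon}a$, so $\varepsilon\ge0$. If $\varepsilon=0$, then the equality case of Lemma~\ref{lem:pair} gives $w=-a-1$. Then $u=c+1$, contrary to \eqref{eq:usmall}. So $\varepsilon>0$.

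Suppose that $\varepsilon\le1$. The function $x\mapsto\binom{a+x}a$ is convex on $[0,1]$, so
\[
Q_a\le1+a\varepsilon<1+\varepsilon(a+1+\varepsilon)=P-c .
\]

Suppose that $\varepsilon>1$, so that $P>2(c+2)$. By \eqref{eq:usmall}, we have $P\le uf(c)+u<c+1+2u$, and hence $u>2$. Also by \eqref{eq:usmall}, we may apply Lemma~\ref{lem:pair} with $n=c$ and parameter $1$, which gives $Q_c\le c+1$. Thus $Q_a=Q_cf(a)/(c+1)\le f(a)=P/u<P/2$. Since $c<P/2$, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The lemniscate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $z_0\in I$, then $\binom{z_0}m$ is $1$ for $z_0=m$ and is $0$ otherwise. So let $z_0\notin I$ be a root of $d_I$, and suppose that $|\binom{z_0}{m_0}|\ge1$. Then $z_0\notin\{0,1,\dots,m\}$, so $H_I(z_0-m)=0$.

The least element of $A(I)$ is $m-m_0+1$. Put $w=z_0-m_0\ne0$ and $A_e'=A_e-(m-m_0)$, so that $1\in A'_e\subseteq[m_0]$. By Corollary~\ref{cor:cone} and \eqref{eq:shift},
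\[
0=wH_I(z_0-m)=\sum_{e=1}^r\lambda_e\bigl(1-\Phi_{A_e'}(w)\bigr).
\]
The Lemniscate Inequality, with $m_0$ in place of $m$, gives $|\Phi_{A'_e}(w)|\le1$ for all $e$. Taking real parts, we find that $\Phi_{A'_e}(w)=1$ whenever $\lambda_e>0$.

If $m_0<m$, then $\lambda_1>0$, while $\Phi_{\{1\}}(w)=1/(w+1)\ne1$. This is a contradiction. So in this case every root $z_0\notin I$ satisfies $|\binom{z_0}{m_0}|<1$. Lemma~\ref{lem:window}, applied at the point $z_0-m$ to the interval $\{m-m_0+1,\dots,m\}$, then shows that $|\binom{z_0}m|<1$.

If $m_0=m$, we use $\lambda_r>0$. The equality case of the Lemniscate Inequality gives $|\binom{z_0}m|=1$. It also shows that either $A(I)=[m]$, or $A(I)=\{1,m\}$ and $z_0=-1$. These sets correspond to $I=\{m\}$ and $I=[m-2]\cup\{m\}$. Conversely, equality clearly holds in each of the listed cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
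Let $\zeta=z-\frac{m-1}2$, and suppose that $|\zeta|>\frac{m+1}2$. For $0\le j\le m-1$,
\[
|z-j|\,|z-(m-1-j)|=\left|\zeta^2-\left(\tfrac{m-1}2-j\right)^2\right|>(j+1)(m-j).
\]
Multiplying over $j$ gives $|\binom zm|>1$.
\end{proof}

\subsection{The limiting region}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $U(\zeta)=\int_0^1\log|\zeta-t|\,dt$. Direct integration shows that $\Lambda\cap\mathbb R=[0,1]$. The set $\Lambda$ is compact, and the sets $\frac1mZ_m$ are uniformly bounded. So it suffices to show that every subsequential limit of points $z_m/m$ with $z_m\in Z_m$ lies in $\Lambda$, and that the distance from each point of $\Lambda$ to $\frac1mZ_m$ tends to $0$.

Suppose that $z_m/m\to\zeta\notin[0,1]$ along a subsequence. Riemann sums and Stirling's formula give $\frac1m\log|\binom{z_m}m|\to U(\zeta)+1$. Hence $\zeta\in\Lambda$ by Theorem~\ref{thm:main}.

For the converse, note that $d_{[a]}(z)=\binom{z-1}a$. Taking $a=m$ shows that every point of $[0,1]$ is approximated. Now let $\zeta_0\in\Lambda\setminus\mathbb R$. The continuous function
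\[
\alpha\longmapsto\int_\alpha^1\log\frac{|\zeta_0-t|}{1-t}\,dt
\]
equals $U(\zeta_0)+1\le0$ at $\alpha=0$, and it is positive for $\alpha$ slightly below $1$. So it vanishes at some $\alpha\in[0,1)$. Take $a=\lfloor\alpha m\rfloor$ and $I=[a]\cup\{m\}$, with $m$ large. By \eqref{eq:rec},
\[
d_I(z)=\binom{z-1}a\bigl(h_m(z)-1\bigr),\qquad h_m(z)=\frac zm\prod_{j=a+1}^{m-1}\frac{z-j}{m-j}.
\]
Define $\log h_m$ as the sum of the principal logarithms of the factors. Uniformly on a small disk about $\zeta_0$, we have
\[
\frac1m\log h_m(m\zeta)\longrightarrow\psi(\zeta):=\int_\alpha^1\log\frac{\zeta-t}{1-t}\,dt .
\]
The function $\psi$ is nonconstant, since $\Im(\psi')\ne0$ off the real axis. By the choice of $\alpha$, the value $\psi(\zeta_0)$ is purely imaginary. Choose integers $k_m$ with $2\pi ik_m/m\to\psi(\zeta_0)$. By Hurwitz's theorem, there are points $\zeta_m\to\zeta_0$ with $\log h_m(m\zeta_m)=2\pi ik_m$. Then $m\zeta_m\in Z_m$, as required.

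Finally, $U(x+iy)$ increases with $|y|$. For fixed $y$ it is least at $x=\frac12$, because $\partial U/\partial x=\log|\zeta|-\log|\zeta-1|$. Since
\[
U(\tfrac12+iy)=\tfrac12\log(\tfrac14+y^2)+2y\arctan\tfrac1{2y}-1\qquad(y>0),
\]
the largest imaginary part in $\Lambda$ is $\eta$.
\end{proof}

\section{Proof of the Conjecture of Billey, Fahrbach, and Talmage}\label{sec:peak}

In this section, $S$ is a nonempty admissible set and $m=\max S$. If $|S|\ge2$, we put $S'=S\setminus\{m\}$, $m'=\max S'$, and $k=m-m'-1\ge1$. We write $(z)_j=z(z-1)\cdots(z-j+1)$.

\subsection{An integral formula}

We define polynomials $F_S$ of degree at most $m-1$. Let $F_{\{m\}}(x)=x^{m-1}-(1-x)^{m-1}$. For $|S|\ge2$, let
\[
G(x)=-\int_0^xF_{S'}(y)(x-y)^k\,dy,\qquad\kappa=G(1),\qquad F_S(x)=\frac{G(x)-G(1-x)}\kappa .
\]

\begin{lemma}\label{lem:bern}
We have $\kappa>0$, $F_S(1)=1$, and $F_S(1-x)=-F_S(x)$. The derivative $F_S'$ is a nonnegative linear combination of the polynomials $x^i(1-x)^{m-2-i}$, $0\le i\le m-2$.
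\end{lemma}

\begin{proof}
The case $|S|=1$ is clear, and we proceed by induction. Expand polynomials of degree at most $N$ in the basis $x^i(1-x)^{N-i}/(i!\,(N-i)!)$. Differentiation lowers $N$ by one and takes differences of consecutive coefficients. Integration from $0$ raises $N$ by one and takes partial sums.

For $N=m'-1$, the coefficients of $-F_{S'}$ are weakly decreasing and antisymmetric, so their partial sums are nonnegative. The polynomial $G'$ is $k!$ times the $k$-fold integral of $-F_{S'}$. It is therefore nonzero, with nonnegative coefficients for $N=m-2$. So $\kappa>0$, and the claims follow from $G(0)=0$ and $\kappa F_S'(x)=G'(x)+G'(1-x)$.
\end{proof}

Write $F_S(x)=\sum_jb_jx^j$, and let $M_S(z)=\sum_jb_j/(z-m+j+1)$. The poles of $M_S$ lie in $\{0,\dots,m-1\}$, and
\[
M_S(z)=\int_0^1F_S(x)x^{z-m}dx\quad\text{if }\Re(z)>m-1,
\]
\[
M_S(z)=-\int_1^\infty F_S(x)x^{z-m}dx\quad\text{if }\Re(z)<0.
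\]

\begin{lemma}\label{lem:mellin}
There is a constant $C>0$ such that $p_S(z)=C\,(z)_m\,M_S(z)$.
\end{lemma}

\begin{proof}
As is classical, we compute the volume of the set of points of $[0,1]^n$ with peak set $S$. Deleting the peaks leaves blocks that first decrease and then increase. Let $V_q(\xi,\xi')$ be the volume of the set of such blocks of length $q\ge1$ with first entry below $\xi$ and last entry below $\xi'$. Suppose that $\xi\le\xi'$ and that exactly $j\ge1$ entries are below $\xi$. The larger entries must follow the minimum, and the other $j-1$ entries may be placed on either side of it. Hence
\[
V_q(\xi,\xi')=\sum_{j=1}^q\frac{2^{j-1}\xi^j(\xi'-\xi)^{q-j}}{j!\,(q-j)!}=\frac{(\xi+\xi')^q-|\xi-\xi'|^q}{2\,q!}.
\]
By symmetry, the last expression is valid for all $\xi,\xi'\in[0,1]$. If $S=\{s_1<\dots<s_h\}$, the volume we want is
\[
\int_{[0,1]^h}V_{s_1-1}(1,\xi_1)\prod_{i=2}^hV_{s_i-s_{i-1}-1}(\xi_{i-1},\xi_i)\cdot V_{n-m}(\xi_h,1)\,d\xi_1\cdots d\xi_h .
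\]
The first factor is a positive multiple of $F_{\{s_1\}}(\frac{1+\xi_1}2)$. If $F(1-y)=-F(y)$ and $x=\frac{1+\xi'}2$, then $F(\frac{1+\xi}2)$ is odd in $\xi$, and so
\[
\int_0^1F\bigl(\tfrac{1+\xi}2\bigr)V_q(\xi,\xi')\,d\xi=-\frac{2^q}{q!}\int_0^1F(y)\,|x-y|^q\,dy .
\]
For $F=F_{S'}$ and $q=k$, the right side is $\frac{2^k}{k!}(G(x)-G(1-x))$, a positive multiple of $F_S(x)$. For $F=F_S$, $q=n-m$, and $x=1$, it is $\frac{2^{n-m}}{(n-m)!}M_S(n)$. Integrating out $\xi_1,\dots,\xi_h$ in turn and multiplying by $n!$ proves the identity at all integers $n>m$.
\end{proof}

\subsection{The modulus}

The following argument is the analogue of Bencs's proof \cite{Ben} of the same bound for descent polynomials.

\begin{proposition}\label{prop:modulus}
If $|z|>m$, then $M_S(z)\ne0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bern}, we may write $F_S'(x)=\sum_{j=1}^{m-1}e_jx^{m-1-j}(1-x)^{j-1}/(j-1)!$ with all $e_j\ge0$. Integration by parts and the beta integral give
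\[
(z-m+1)M_S(z)=1-\sum_{j=1}^{m-1}\frac{e_j}{(z)_j}.
\]
By antisymmetry, $M_S(m)=0$, so $\sum_je_j/(m)_j=1$. If $|z|>m$, then $|(z)_j|>(m)_j$ for each $j$, and the right side is nonzero.
\end{proof}

\subsection{The real part}

For a polynomial $g$ of degree at most $m-1$ and for $\Re(t)\ge3$, let
\[
\widehat g(t)=\int_1^\infty g(x)x^{-t-m}\,dx,\qquad\|g\|=\int_1^\infty|g(x)|x^{-3-m}\,dx .
\]
Put $\mu_S(t)=\widehat{F_S}(t)=-M_S(-t)$ and $\nu_S=\|F_S\|$, so that $|\mu_S(t)|\le\nu_S$. The quantities $\mu_{S'}$ and $\nu_{S'}$ are defined with $m'$ in place of $m$.

\begin{proposition}\label{prop:real}
We have $\nu_S\le\frac5{12}$. If $\Re(t)\ge3$, then $\mu_S(t)\ne0$, unless $S=\{2,4\}$ and $t=3$.
\end{proposition}

\begin{proof}
If $S=\{m\}$, then $F_S\ge0$ on $[1,\infty)$ and
\[
\mu_S(t)=\frac1t\left(1+\frac{(-1)^m(m-1)!}{(t+1)\cdots(t+m-1)}\right).
\]
The fraction in parentheses has modulus at most $\frac14$. So $\mu_S(t)\ne0$ and $\nu_S=\mu_S(3)\le\frac5{12}$.

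Now let $|S|\ge2$ and $F=F_{S'}$, and assume that $\nu_{S'}\le\frac5{12}$. By the antisymmetry of $F$, the definition of $F_S$ can be written as $\kappa F_S=P-E$, where
\[
P(x)=\int_0^1F(y)(x-1+y)^k\,dy,\qquad E(x)=\bigl(1-(-1)^k\bigr)\int_1^xF(y)(x-y)^k\,dy .
\]

We first estimate $P$. Let
\[
L_j=(j+1)\int_0^1F(y)y^j\,dy=1-\int_0^1F'(y)y^{j+1}\,dy.
\]
Since $F'\ge0$ on $[0,1]$, we have $0=L_0\le L_1\le L_2\le\cdots$. Moreover,
\begin{equation}\label{eq:P}
P(x)=\frac1{k+1}\sum_{i=0}^k\binom{k+1}iL_{k-i}(x-1)^i,\qquad\kappa=P(1)=\frac{L_k}{k+1}.
\end{equation}
We have $L_1=L_1-L_0=\int_0^1F'(y)y(1-y)\,dy$ and $\int_0^1F'(y)\,dy=2$. If $i+j=m'-2$, then multiplying $y^i(1-y)^j$ by $y(1-y)$ multiplies its integral over $[0,1]$ by $\frac{(i+1)(j+1)}{m'(m'+1)}\ge\frac{m'-1}{m'(m'+1)}$. So Lemma~\ref{lem:bern} gives
\begin{equation}\label{eq:kappa}
\kappa\ge\frac{L_1}{k+1}\ge\frac{2(m'-1)}{(k+1)m'(m'+1)}\ge\frac1{(k+1)(m'+2)}.
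\end{equation}

By \eqref{eq:P}, we have $P\ge\kappa$ on $[1,\infty)$. The function $\phi(x)=x^{-k-1}P(x)$ is a Bernstein polynomial of degree $k+1$ in $1-1/x$. Its coefficients are proportional to $L_k,\dots,L_0,0$, so $\phi$ is weakly decreasing on $[1,\infty)$. These two facts give
\begin{equation}\label{eq:Pnorm}
\frac\kappa{m+2}\le\widehat P(3)=\|P\|\le\frac\kappa{m'+2}.
\end{equation}
Put $\sigma=t+m'-1$. Integration by parts gives $\sigma\widehat P(t)=\phi(1)+\int_1^\infty\phi'(x)x^{-\sigma}dx$. We now argue as in the Enestr\"om--Kakeya theorem. Since $\phi'\le0$ and $\Re(\sigma)\ge m'+2$,
\begin{equation}\label{eq:Plower}
|\sigma\widehat P(t)|\ge\phi(1)+\int_1^\infty\phi'(x)x^{-m'-2}dx=(m'+2)\widehat P(3)\ge\frac1{(k+1)(m+2)}.
\end{equation}

Next we estimate $E$. For odd $k$, Fubini's theorem and the beta integral give
\begin{equation}\label{eq:E}
\widehat E(t)=\frac{2\,k!\,\mu_{S'}(t)}{(t+m')\cdots(t+m-1)},\qquad\|E\|\le\frac{2\,k!\,\nu_{S'}}{(m'+3)\cdots(m+2)}.
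\end{equation}
In each of the three cases below, we settle the claim about $\mu_S$ and show that $\|E\|\le\kappa/(m+2)$.

\underline{Case 1.} $k$ is even. Then $E=0$, and $\mu_S(t)\ne0$ by \eqref{eq:Plower}.

\underline{Case 2.} $k=1$. Then $P$ is the constant $\kappa$, and
\[
\kappa\mu_S(t)=\frac1{t+m-1}\left(\kappa-\frac{2\mu_{S'}(t)}{t+m'}\right).
\]
By \eqref{eq:kappa},
\[
\kappa|t+m'|\ge\kappa(m'+3)\ge\frac{(m'-1)(m'+3)}{m'(m'+1)}\ge\frac56\ge2\nu_{S'}.
\]
The first inequality is strict unless $t=3$, and the third is strict unless $m'=2$. So $\mu_S(t)\ne0$ unless $S=\{2,4\}$ and $t=3$. The same chain, together with \eqref{eq:E}, gives $\|E\|\le\kappa/(m+2)$.

\underline{Case 3.} $k\ge3$ is odd. Then $m\ge6$ and $k\le m-3$, so
\[
\binom{m+2}k\ge\binom{m+2}3\ge(m+2)(m+1)>(k+1)(m+2).
\]
Since $|\sigma|\le|t+m'|$ and $2\nu_{S'}<1$, equations \eqref{eq:E} and \eqref{eq:Plower} give
\[
|\sigma\widehat E(t)|\le\binom{m+2}k^{-1}<\frac1{(k+1)(m+2)}\le|\sigma\widehat P(t)|.
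\]
Hence $\mu_S(t)\ne0$. By \eqref{eq:E} and \eqref{eq:kappa}, we also have
\[
\|E\|\le\frac1{(m'+3)(k+1)(m+2)}\le\frac\kappa{m+2}.
\]

In every case, \eqref{eq:Pnorm} now yields
\[
\nu_S\le\frac{\|P\|+\|E\|}\kappa\le\frac1{m'+2}+\frac1{m+2}\le\frac14+\frac16=\frac5{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
By Lemma~\ref{lem:mellin}, a root of $p_S$ either lies in $\{0,\dots,m-1\}$ or is a zero of $M_S$. Apply Propositions~\ref{prop:modulus} and~\ref{prop:real}.
\end{proof}

\appendix

\section{Two Lemmas on Products of Distances}\label{app}

As in Section~\ref{sec:ineq}, we fix $w\in\mathbb C$ and write $f(a)=|w+a|$ and $Q_n=f(1)\cdots f(n)/n!$. The first lemma says that the lemniscates are nested.

\begin{lemma}\label{lem:window}
Suppose that $Q_m\ge1$, and let $J\subsetneq[m]$ be a nonempty set of consecutive integers. Then $\prod_{a\in J}f(a)\ge|J|!$, with strict inequality unless $w\in\{0,-m-1\}$.
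\end{lemma}

\begin{proof}
Let $\ell=|J|$, and suppose that $\prod_{a\in J}f(a)\le\ell!$. Let $b\in[m]\setminus J$ be adjacent to $J$. By the triangle inequality, the values of $f$ on $J$ are at least $f(b)-1,\dots,f(b)-\ell$. Hence $f(b)\le\ell+1$, and the product over $J\cup\{b\}$ is at most $(\ell+1)!$.

Repeating this until the interval becomes $[m]$ gives $Q_m\le1$. So equality holds at every step, and in particular the product over $J$ equals $\ell!$. At the last step, we have $b\in\{1,m\}$ and $f(b)=m$, and the other values of $f$ must be exactly $m-1,\dots,1$. Thus $\{f(1),f(m)\}=\{1,m\}$, which forces $w=0$ or $w=-m-1$.
\end{proof}

The second lemma bounds the whole product in terms of its two outer factors.

\begin{lemma}\label{lem:pair}
Let $n\ge2$ and $\varepsilon>-1$. If $f(1)f(n)\le(1+\varepsilon)(n+\varepsilon)$, then $Q_n\le\binom{n+\varepsilon}n$. If moreover $n\ge3$, $\varepsilon=0$, and $Q_n=1$, then $w\in\{0,-n-1\}$.
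\end{lemma}

\begin{proof}
For $1\le j\le n$, we have
\[
(w+j)(w+n+1-j)=(w+1)(w+n)+(j-1)(n-j).
\]
Therefore
\[
f(j)f(n+1-j)\le(1+\varepsilon)(n+\varepsilon)+(j-1)(n-j)=(j+\varepsilon)(n+1-j+\varepsilon).
\]
Multiplying over $j$ and taking square roots proves the inequality. Under the additional assumptions, equality must hold for $j=2$. This forces $(w+1)(w+n)=n$, that is, $w(w+n+1)=0$.
\end{proof}

\end{document}
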